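\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\nm}{{\lVert\cdot\rVert}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title{Rich unit circles in typical norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s asked whether $n$ points in the plane determine only $O(n^{3/2})$ unit circles through three or more of them. We prove that this is true for typical norms, in the sense of Baire category. More generally, for every $k\geq3$, the maximum number of unit circles through at least $k$ of $n$ points in a typical normed plane is $\Theta(n^{1+1/\lceil k/2\rceil})$. The lower bound holds for every norm, and we also determine the order of growth for typical norms in all higher dimensions. In the Euclidean plane, where Erd\H{o}s's question remains open, we improve Elekes's 1984 lower bound by a factor of $19/16$.
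\end{abstract}

\maketitle

\section{Introduction}

In 1975, Erd\H{o}s asked how many circles of radius $1$ can pass through at least three of $n$ points in the plane \cite{Erd75}. Two points lie on at most two such circles, so the answer is at most $n(n-1)/3$. We know of no published upper bound of smaller order, except for special configurations \cite{ESS09,RSS15}. Erd\H{o}s later offered a prize for deciding whether the answer is $O(n^{3/2})$; see \cite{Erd92} and \cite[Problem 104]{Blo}.

The question makes sense in any normed space. Call a translate of the unit sphere \emph{$k$-rich} with respect to a set $P$ if it contains at least $k$ points of $P$. For a norm $\nm$ on $\R^d$, let $R_\nm(n,k)$ be the supremum of the number of $k$-rich unit spheres over all $n$-point sets. Exchanging points and centers, this is also the largest possible number of $k$-fold points of $n$ unit spheres. The exponent $3/2$ comes from a construction of Elekes for the Euclidean norm $\nm_2$.

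\begin{thm}[\cite{Ele84}]\label{thm:elekes}
In the Euclidean plane,
\[R_{\nm_2}(n,3)\geq\Bigl(\frac{\sqrt2}{3}-o(1)\Bigr)n^{3/2}.\]
\end{thm}

Elekes starts from $m$ generic unit vectors. His points are the sums of two of them, and his centers are the sums of three. Sums of $k-1$ and of $k$ vectors give $\Omega(n^{1+1/(k-1)})$ unit circles that are $k$-rich.

As with the unit distance problem, convexity alone cannot give a better upper bound. Consider Valtr's strictly convex norm \cite{Val05}, with unit ball $|y|+x^2\leq1$. The map $(x,y)\mapsto(x,y+x^2)$ sends the upper arc of each unit circle to a line segment. Pulling back a small grid therefore gives $\Omega(n^2)$ unit circles that are $k$-rich, for every fixed $k$.

For several of Erd\H{o}s's problems it has proved fruitful to study \emph{most} norms, meaning all norms outside a meagre set (see Section~\ref{sec:prelim}). This approach was introduced by Matou\v{s}ek \cite{Mat11} for unit distances. An upper bound of Alon, Buci\'c, and Sauermann and a construction of Greilhuber, Schildkraut, and Tidor now give an asymptotically exact answer to that problem.

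\begin{thm}[{\cite[Theorem 1.1]{ABS25} and \cite[Theorem 1.4]{GST24}}]
For $d\geq2$ and most norms on $\R^d$, the maximum number of unit distances among $n$ points is $(\frac d2-o(1))n\log_2n$.
\end{thm}

There are also sharp results for most norms on distinct distances \cite{ABS25} and on the Hadwiger--Nelson problem \cite{ABS25,ABD26}. To our knowledge, the unit circle problem has not been treated in this setting. Our main result solves it for every $k$.

\begin{thm}\label{thm:main}
For most norms $\nm$ on $\R^2$ and every $k\geq3$,
\[R_\nm(n,k)=\Theta_k\bigl(n^{1+1/\ceil{k/2}}\bigr).\]
\end{thm}

Thus Erd\H{o}s's question has a positive answer for most norms. Moreover, requiring a fourth point on each circle costs only a constant factor. The lower bound comes from the construction of Greilhuber, Schildkraut, and Tidor, and it needs no assumption on the norm.

\begin{thm}\label{thm:lower}
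For every norm $\nm$ on $\R^2$ and every $k\geq3$,
\[R_\nm(n,k)=\Omega_k\bigl(n^{1+1/\ceil{k/2}}\bigr).\]
\end{thm}

This improves the exponent of Elekes's construction for all $k\geq4$. For example, it gives $\Omega(n^{3/2})$ Euclidean unit circles through four points, in place of $\Omega(n^{4/3})$. (For large $k$ one does better in the Euclidean plane by using the recent sets with $n^{1+c}$ unit distances \cite{Remarks26,Saw26}.) For $k=3$, the same idea improves the constant in Erd\H{o}s's original problem from $0.471\ldots$ to $0.559\ldots$.

\begin{thm}\label{thm:euclid}
In the Euclidean plane,
\[R_{\nm_2}(n,3)\geq\Bigl(\frac{19\sqrt2}{48}-o(1)\Bigr)n^{3/2}.\]
\end{thm}

We do not decide whether $R_{\nm_2}(n,3)=O(n^{3/2})$. The remark at the end of Section~\ref{sec:upper} explains what our upper bound says about the Euclidean case.

Our last result covers higher dimensions, where the exponent has a different form.

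\begin{thm}\label{thm:higher}
For $d\geq3$, most norms $\nm$ on $\R^d$, and every $k>d$,
\[R_\nm(n,k)=\Theta_{d,k}\bigl(n^{1+1/(\ceil{k/d}-1)}\bigr).\]
\end{thm}

The difference arises because, for $d\geq3$ and most norms, $d$ points can lie on arbitrarily many unit spheres \cite[Theorem 1.5]{GST24}. For the same reason, $R_\nm(n,k)$ is infinite for these norms when $k\leq d\leq n$.

\subsection*{Notation}
The unit sphere of the norm under discussion is denoted by $\Sigma$, and $x,y$ are \emph{neighbors} if $x-y\in\Sigma$. We regard $\R^d$ as a vector space over $\Q$: subspaces, spans, dimension, and linear independence all refer to this structure. We set $[n]=\{1,\ldots,n\}$. Asymptotic notation refers to $n\to\infty$, with $d$ and $k$ fixed.

\section{Warm-up construction: the Euclidean plane}\label{sec:warmup}

We begin with Theorem~\ref{thm:euclid}, where the construction can be written in coordinates. We use the horizontal chords of the unit circle of lengths $2\epsilon,4\epsilon,\ldots,4m\epsilon$. Each center is built from two of these chords, and each endpoint of either chord gives a point at distance $1$ from it.

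\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Fix $m\geq1$. For $0<\epsilon<1/(2m)$ and $a\in[2m]$, put $h_a=\sqrt{1-a^2\epsilon^2}$. The coefficient of $\epsilon^{2i}$ in the Taylor series of $h_a$ is $c_ia^{2i}$, where $c_i\neq0$ does not depend on $a$. By the Vandermonde determinant, every nontrivial rational combination of the $h_a$ is a nonzero analytic function of $\epsilon$. Avoiding countably many zeros, we fix $\epsilon$ so that the numbers $h_1,\ldots,h_{2m}$ are linearly independent.

For an integer $s$, a length $a\in[2m]$, and a sign $\sigma$, let $x(s,a,\sigma)=((2s+a)\epsilon,\sigma h_a)$. Let $P$ consist of those points $x(s,a,\sigma)$ with $1-a\leq s\leq m$. Then
\[|P|=2\sum_{a=1}^{2m}(m+a)=8m^2+2m.\]

For an integer $s$, lengths $1\leq b<a\leq2m$, and signs $\sigma,\tau$, consider the center
\[z=\bigl((2s+a+b)\epsilon,\ \sigma h_a+\tau h_b\bigr).\]
Its second coordinate determines $a,b,\sigma,\tau$, and its first then determines $s$, so these centers are distinct. Subtracting the unit vectors $(\pm b\epsilon,\tau h_b)$ and $(\pm a\epsilon,\sigma h_a)$ from $z$ gives four distinct points
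\[x(s,a,\sigma),\qquad x(s+b,a,\sigma),\qquad x(s,b,\tau),\qquad x(s+a,b,\tau).\]
The first two both belong to $P$ when $1-a\leq s\leq m-b$. Among these $m+a-b$ values of $s$, the third point belongs to $P$ for the largest $m$, and the fourth for the smallest $m$. Hence at least $\min(m+a-b,2m)$ values of $s$ give a $3$-rich circle. Grouping the pairs $(a,b)$ by $r=a-b$, we obtain at least
\[4\sum_{r=1}^{2m-1}(2m-r)\min(m+r,2m)=(4+o(1))m^3\int_0^2(2-t)\min(1+t,2)\,dt=\Bigl(\frac{38}{3}+o(1)\Bigr)m^3\]
such circles. Now take the largest $m$ with $8m^2+2m\leq n$, add arbitrary points, and note that $\frac{38}{3}\cdot8^{-3/2}=\frac{19\sqrt2}{48}$.
\end{proof}

The idea of choosing parallel chords whose lengths form an arithmetic progression is due to Greilhuber, Schildkraut, and Tidor \cite{GST24}. They add this progression to a hypercube, so that each generator of the cube supplies two unit vectors. In their setting the progression has negligible size, and the number of unit distances doubles. We apply the idea to two low layers of the cube, as in Elekes's construction. The progression then costs as much as one more summand, but it halves the number of summands needed for a given richness. This is why it changes the exponent.

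\section{Preliminaries}\label{sec:prelim}

Identify each norm on $\R^d$ with its unit ball, and give the set of unit balls the Hausdorff metric. A subset is \emph{meagre} if it is a countable union of nowhere dense sets, and a statement holds for \emph{most} norms if the exceptions form a meagre set. The space of unit balls is a Baire space (see \cite{ABS25}), so such a statement holds for a dense set of norms. A norm is \emph{strictly convex} if $\Sigma$ contains no segment.

\begin{defn}
A norm on $\R^d$ is \emph{sparse} if every subspace of finite dimension $r$ over $\Q$ contains at most $2dr$ unit vectors.
\end{defn}

The only facts about typical norms used in our upper bound are the following. Strict convexity is due to Klee \cite{Kle59}. Sparsity is due to Alon, Buci\'c, and Sauermann \cite{ABS25}, building on \cite{Mat11}. Since the exact constant matters to us, we include a version of their argument.

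\begin{prop}\label{prop:typical}
Most norms on $\R^d$ are strictly convex and sparse.
\end{prop}

\begin{proof}
For $\delta>0$, let $\mathcal O_\delta$ be the set of unit balls whose boundary contains no segment of Euclidean length $\delta$. It is open by compactness. It is dense because every norm of the form $\nm+\epsilon\nm_2$ is strictly convex. Hence most norms are strictly convex.

Fix $r\geq1$, a rational $(dr+1)\times r$ matrix $A$, and a rational $\delta>0$. Let $\mathcal F$ be the set of unit balls $B$ for which there are $x_1,\ldots,x_r\in\R^d$ with $\|x_s\|_2\leq1/\delta$ such that the vectors $u_i=\sum_sA_{is}x_s$ lie on $\partial B$ and satisfy $\|u_i\pm u_\ell\|_2\geq\delta$ for $i\neq\ell$. Every norm that is not sparse belongs to one of these countably many sets. Each $\mathcal F$ is closed by compactness, so it suffices to show that its interior is empty.

Otherwise, the interior of $\mathcal F\cap\mathcal O_\delta$ contains a polytope
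\[B=\{x:|f_q(x)|\leq t_q\text{ for }q\in[N]\},\]
where the $f_q$ are linear forms with rational coefficients. After a small perturbation, we may assume that $t_1,\ldots,t_N$ are linearly independent. Take $x_s$ and $u_i$ witnessing $B\in\mathcal F$. For each $i$ there is an index $q(i)$ with $f_{q(i)}(u_i)=\pm t_{q(i)}$. These indices are distinct, since $q(i)=q(\ell)$ would place the segment from $u_i$ to one of $\pm u_\ell$ in $\partial B$. Thus $dr+1$ linearly independent numbers lie in the span of the $dr$ coordinates of $x_1,\ldots,x_r$, a contradiction.
\end{proof}

Call a coset of a subspace \emph{crowded} if it contains more than $d$ unit vectors.

\begin{lemma}\label{lem:crowded}
For a sparse norm on $\R^d$ and a subspace $W$ of finite dimension $r$, at most $2d(d+1)r$ unit vectors lie in crowded cosets of $W$.
\end{lemma}

\begin{proof}
The crowded cosets other than $W$ come in pairs $\{C,-C\}$ with $C\neq-C$. Take any $t$ such pairs, and let $N$ be the number of unit vectors lying in these $2t$ cosets or in $W$. All of them lie in a subspace of dimension at most $r+t$, so
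\[2(d+1)t\leq N\leq2d(r+t).\]
It follows that $t\leq dr$ and $N\leq2d(d+1)r$.
\end{proof}

If $z$ is a common neighbor of distinct points $a_0,\ldots,a_d$, then $z-a_0$ lies in a crowded coset of $\spn\{a_i-a_0:i\in[d]\}$. So for a sparse norm we have the crude bound
\begin{equation}\label{eq:crude}
R_\nm(n,k)\leq2d^2(d+1)n^{d+1}\qquad\text{for }k>d.
\end{equation}

Finally, we will use the Loomis--Whitney inequality.

\begin{prop}[\cite{LW49}]\label{prop:lw}
Let $T$ be a finite set of $s$-tuples, where $s\geq2$, and let $T_i$ be the set of $(s-1)$-tuples obtained by deleting the $i$th entry. Then $|T|^{s-1}\leq|T_1|\cdots|T_s|$.
\end{prop}

\section{Many rich unit spheres}\label{sec:lower}

To carry out the construction of Section~\ref{sec:warmup} in an arbitrary norm, we must keep the centers distinct without using analyticity. We do this with several progressions of chord lengths that have the same common difference but different starting points.

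\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\Sigma$ contains a segment, then any $k$ points in its relative interior lie on infinitely many unit circles. So assume that the norm is strictly convex.

Suppose that the second coordinate ranges over $[-H,H]$ on the unit ball, and let $\lambda(t)$ be the Euclidean length of the horizontal chord at height $t$. The function $\lambda$ is continuous, even, and strictly concave, and it vanishes at $\pm H$. Put $w=\lambda(0)$. The restriction of $\lambda$ to $[0,H]$ is strictly decreasing, so its inverse $h\colon[0,w]\to[0,H]$ is also strictly concave. For $\theta\in(0,w)$, let $p(\theta)$ be the left endpoint of the chord at height $h(\theta)$. With $e_1=(1,0)$, both $p(\theta)$ and $p(\theta)+\theta e_1$ are unit vectors.

Let $j=\ceil{k/2}$. By strict concavity, $h'$ exists outside a countable set and is injective, so it takes uncountably many values. Choose $\theta_1,\ldots,\theta_j\in(0,w)$ such that $h'(\theta_1),\ldots,h'(\theta_j)$ exist and are linearly independent. Fix $m\geq1$. For small $\epsilon>0$, define the unit vectors
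\[p_{\ell,i}=p(\theta_\ell+i\epsilon),\qquad q_{\ell,i}=p_{\ell,i}+(\theta_\ell+i\epsilon)e_1\qquad(\ell\in[j],\ i\in[m]).\]
As $\epsilon\to0$, the second coordinate of $p_{1,i_1}+\cdots+p_{j,i_j}$ is
\[\sum_{\ell=1}^jh(\theta_\ell)+\epsilon\sum_{\ell=1}^ji_\ell h'(\theta_\ell)+o(\epsilon).\]
We may therefore fix $\epsilon$ so small that these $m^j$ coordinates are distinct, and that the $jm$ lengths $\theta_\ell+i\epsilon$ are distinct. The $2jm$ unit vectors above are then distinct, as are the $m^{j+1}$ centers
\[z=t\epsilon e_1+p_{1,i_1}+\cdots+p_{j,i_j}\qquad(t,i_1,\ldots,i_j\in[m]).\]

For each such center and each $\ell\in[j]$, put into $P$ the two points
\[z-p_{\ell,i_\ell}=t\epsilon e_1+\sum_{s\neq\ell}p_{s,i_s},\qquad
z-q_{\ell,i_\ell}=\bigl((t-i_\ell)\epsilon-\theta_\ell\bigr)e_1+\sum_{s\neq\ell}p_{s,i_s}.\]
Every center has at least $2j\geq k$ neighbors in $P$. Since $t-i_\ell$ takes fewer than $2m$ values, $|P|\leq3jm^j$. Taking $m=\lfloor(n/(3j))^{1/j}\rfloor$ completes the proof.
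\end{proof}

In higher dimensions, the progression can be replaced by a set of bounded size, thanks to the following result.

\begin{thm}[{\cite[Theorem 1.5]{GST24}}]\label{thm:gst}
Let $d\geq3$. For most norms on $\R^d$ and every $M$, there are $d$ distinct points with at least $M$ common neighbors.
\end{thm}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:higher}]
Let $j=\ceil{k/d}\geq2$ and fix $m\geq j$. Apply Theorem~\ref{thm:gst} with $M$ large in terms of $m$ and $d$, and call the resulting points $a_1,\ldots,a_d$. Choose common neighbors $v_1,\ldots,v_m$ one at a time so that all their subset sums are distinct, and all the vectors $v_i-a_s$ are distinct. This is possible because each step excludes at most $3^m+d^2m$ candidates. Put
\[P=\Bigl\{a_s+\sum_{i\in I}v_i:s\in[d],\ I\subseteq[m],\ |I|=j-1\Bigr\},\]
so that $|P|\leq dm^{j-1}$. For every $J\subseteq[m]$ of size $j$, the center $z=\sum_{i\in J}v_i$ has the $dj\geq k$ distinct neighbors $z-(v_i-a_s)\in P$, where $i\in J$ and $s\in[d]$. There are $\binom mj$ such centers. Now take $m=\lfloor(n/d)^{1/(j-1)}\rfloor$.
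\end{proof}

\section{Few rich unit spheres in typical norms}\label{sec:upper}

Throughout this section, we fix a sparse norm on $\R^d$.

The constructions above share a feature. Suppose that we know one point $z-u$ of a rich sphere with center $z$. Then, apart from $u$ and $d-1$ others, the radius vectors of that sphere come from a bounded list determined by the point. We will show that every configuration has this feature, after a few spheres are discarded. The upper bounds will then follow from the Loomis--Whitney inequality.

We start with a rough incidence bound. As in \cite{ABS25}, the first step is to pass to linearly independent directions. Write $e(X,Y)$ for the number of pairs of neighbors $(x,y)\in X\times Y$.

\begin{lemma}\label{lem:incidence}
Let $j,T$ be positive integers, and let $X,Y\subset\R^d$ satisfy $|X|+|Y|\leq T^j$. Then
\[e(X,Y)\leq2dj\,(T|X|+|Y|).\]
\end{lemma}

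\begin{proof}
We first prove the following claim. Let $U$ be linearly independent, and let $X',Y'$ be finite sets, not both empty. Suppose that $|(x+U)\cap Y'|\geq a$ for all $x\in X'$ and $|(y-U)\cap X'|\geq b$ for all $y\in Y'$. Then
\[|X'|+|Y'|\geq\binom{a+b}{b}.\]
We induct on $a+b$, the case $ab=0$ being trivial. If $a,b\geq1$, then some $u\in U$ lies in $Y'-X'$. Take a $\Q$-linear map $f\colon\R^d\to\Q$ with $f(u)=1$ that vanishes on $U\setminus\{u\}$. It is not constant on $X'\cup Y'$. Restrict $X'$ and $Y'$ to the points where $f$ attains its maximum over $X'\cup Y'$. No remaining $x$ loses a point of $x+U$, and each remaining $y$ loses at most the point $y-u$. The restricted sets thus satisfy the hypothesis for $(a,b-1)$. Restricting to the minimum similarly gives the hypothesis for $(a-1,b)$. The two restrictions are disjoint, so Pascal's identity proves the claim.

Now list the unit vectors in $Y-X$ in decreasing order of their number of representations as $y-x$. Form $U$ by selecting each vector that is not in the span of its predecessors. By sparsity, the first $2ds+1$ vectors of the list include at least $s+1$ selected ones, whenever the list is that long. So the $(s+1)$st selected vector has at least as many representations as each vector in positions $2ds+1,\ldots,2d(s+1)$. Consequently, at least $e(X,Y)/(2d)$ pairs $(x,y)$ have $y-x\in U$.

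View these pairs as a bipartite graph on disjoint copies of $X$ and $Y$. If the lemma fails, it has more than $jT|X|+j|Y|$ edges. Repeatedly delete vertices of $X$ of degree less than $jT$ and vertices of $Y$ of degree less than $j$. Some edge survives, so the claim gives $|X|+|Y|\geq\binom{jT+j}{j}\geq(T+1)^j$, a contradiction.
\end{proof}

The next lemma produces the bounded lists. It assigns to each point a few \emph{parents}, so that a point with many neighbors is a parent of nearly all of them.

\begin{lemma}\label{lem:parents}
For every $\eta>0$ there is $C=C(d,\eta)$ with the following property. If $X\subset\R^d$ and $|X|\leq M$, then one can assign to each $x\in X$ a set $\pi(x)\subseteq X$ of at most $C$ neighbors of $x$, so that each $y\in X$ has at most $CM^\eta$ neighbors $x\in X$ with $y\notin\pi(x)$.
\end{lemma}

\begin{proof}
Set $j=\ceil{3/\eta}$, $c=2dj$, and $T=\max(4c,\lceil(2M)^{1/j}\rceil)$. Starting from $X_0=X$, define
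\begin{align*}
H_t&=\{x\in X_t:x\text{ has more than }T^3\text{ neighbors in }X_t\},\\
Y_t&=\{x\in X_t:x\text{ has more than }2c\text{ neighbors in }H_t\},
\end{align*}
and $X_{t+1}=H_t\cup Y_t$. Applying Lemma~\ref{lem:incidence} to $(H_t,X_t)$ and to $(H_t,Y_t)$ gives
\[T^3|H_t|\leq c(T|H_t|+|X_t|)\qquad\text{and}\qquad2c|Y_t|\leq c(T|H_t|+|Y_t|).\]
Hence $|H_t|\leq2c|X_t|/T^3$ and $|Y_t|\leq T|H_t|$. It follows that $|X_{t+1}|\leq4c|X_t|/T^2\leq|X_t|/T$, so $X_j$ is empty.

For $x\in X_t\setminus X_{t+1}$, let $\pi(x)$ be the set of its neighbors in $H_t$. Since $x\notin Y_t$, we have $|\pi(x)|\leq2c$.

Let $x$ be a neighbor of $y$ with $y\notin\pi(x)$, and let $t$ be the last index with $x,y\in X_t$. If $y\in H_t$, then $y\in X_{t+1}$, so $x\notin X_{t+1}$ and $y\in\pi(x)$, which is false. Thus $y\in X_t\setminus H_t$, and $x$ is one of the at most $T^3$ neighbors of $y$ in $X_t$. For a given $y$ there are therefore at most $jT^3=O_{d,\eta}(M^\eta)$ choices of $x$.
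\end{proof}

To control the radius vectors that are missing from the lists, we will place them in crowded cosets of a small subspace. That subspace comes from the next lemma, which does not involve the norm. Its proof samples labels in many rounds. Similar sampling arguments are used for spanning forests \cite{KKT95} and for rainbow paths in properly colored graphs \cite{Tom24}.

\begin{lemma}\label{lem:span}
Fix an integer $K\geq1$ and $\delta\in(0,1)$. Let $P,U\subset\R^d$ be finite with $|P|=n\geq2$, and let $G$ be a loopless multigraph on $P$ with at most $n^K$ edges. Suppose that each edge $xy$ carries two labels $u,v\in U$ with $x-y\in\spn\{u,v\}$, and that each label appears on at most $\Delta\geq1$ edges at each vertex. Then there is a subspace $W$ with $\dim W\leq\delta|U|$ such that $x-y\in W$ for all but $O_{K,\delta}(\Delta n\log^5n)$ edges $xy$.
\end{lemma}

\begin{proof}
Set
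\[b=\ceil{4\log_2n},\qquad\rho=\frac{\delta}{2Kb^2},\qquad L=\frac{2\Delta\ln(4n)}{\rho^2}.\]
We construct subspaces $\{0\}=W_0\subseteq W_1\subseteq\cdots$ in $Kb^2$ rounds. In round $t$, partition $P$ into classes modulo $W_t$, and let $E_t$ be the set of edges joining different classes. Direct each edge of $E_t$ from the smaller class to the larger, breaking ties arbitrarily. Call a vertex \emph{active} if its outdegree is at least $L$.

Each edge at a vertex shares a label with at most $2\Delta$ edges at that vertex, itself included. An active vertex therefore has at least $L/(2\Delta)$ outgoing edges with pairwise disjoint sets of labels. Form $S\subseteq U$ by keeping each label independently with probability $\rho$. For a given active vertex, the probability that no outgoing edge has both labels in $S$ is at most
\[\exp\bigl(-\rho^2L/(2\Delta)\bigr)=1/(4n).\]
Also, $|S|>2\rho|U|$ with probability at most $1/2$. Fix $S$ avoiding all these events, and let $W_{t+1}=W_t+\spn S$. The final subspace $W$ has dimension at most $Kb^2\cdot2\rho|U|=\delta|U|$.

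In each round, the class of every active vertex merges with a class at least as large. So each vertex is active in at most $\log_2n$ rounds, and each edge leaves an active vertex in at most $2\log_2n\leq b/2$ rounds. On the other hand, at least $|E_s|-nL$ edges leave active vertices in round $s$. The sets $E_s$ are decreasing, so summing over $t\leq s<t+b$ gives
\[b\,(|E_{t+b}|-nL)\leq\frac b2|E_t|.\]
That is, $|E_{t+b}|\leq nL+|E_t|/2$. Applying this $Kb$ times, we find that the number of edges joining different classes modulo $W$ is at most $2nL+2^{-Kb}n^K\leq2nL+1$.
\end{proof}

We can now prove the structural statement. Let $k>d$, let $P$ be a set of $n\geq k$ points, and let $Z$ be the set of centers of its $k$-rich unit spheres. For each $z\in Z$, fix $k$ distinct neighbors $a_1,\ldots,a_k\in P$ and put $u_i=z-a_i$. We suppress the dependence of $a_i$ and $u_i$ on $z$. Given lists $D(a)\subset\Sigma$ for $a\in P$, call a pair of distinct indices $\{i,\ell\}$ \emph{closed} at $z$ if
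\[u_\ell\in D(a_i)\qquad\text{and}\qquad u_i\in D(a_\ell).\]

\begin{prop}\label{prop:structure}
For every $\epsilon>0$ there are a constant $C=C(d,k,\epsilon)\geq1$ and lists $D(a)$ of size at most $C$ such that, for all but $Cn^{1+\epsilon}$ centers $z\in Z$, each index belongs to at most $d-1$ pairs that are not closed at $z$.
\end{prop}

\begin{proof}
Implied constants in this proof depend only on $d,k,\epsilon$. For $z\in Z$ and $i\neq\ell$, let
\[y_{i\ell}=z-u_i-u_\ell=a_i-u_\ell=a_\ell-u_i.\]
This is a common neighbor of $a_i$ and $a_\ell$. Let $X$ consist of $P$ and all these points. By \eqref{eq:crude}, there is an integer $K=K(d,k)$ such that $|X|$ and $k^2|Z|$ are at most $n^K$. Apply Lemma~\ref{lem:parents} with $M=n^K$ and $\eta=\epsilon/(2K)$, and set
\[D(a)=\{a-y:y\in\pi(a)\}.\]
Then $\{i,\ell\}$ is closed exactly when $y_{i\ell}$ belongs to both $\pi(a_i)$ and $\pi(a_\ell)$. Call the pair \emph{mixed} if $y_{i\ell}$ belongs to just one of these sets, and \emph{open} if it belongs to neither.

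Since $z=a_i+a_\ell-y_{i\ell}$, Lemma~\ref{lem:parents} has the following consequence.
\begin{itemize}
\item[($*$)] Given $a\in P$ and $y\in X$, there are $O(n^{\epsilon/2})$ centers $z$ for which some $i\neq\ell$ satisfy $a_i=a$, $y_{i\ell}=y$, and $y\notin\pi(a_\ell)$.
\end{itemize}
Summing ($*$) over $a\in P$ and $y\in\pi(a)$ shows that only $O(n^{1+\epsilon/2})$ centers have a mixed pair.

It remains to bound the set $Z_0$ of centers at which some index belongs to at least $d$ open pairs. Define a multigraph $G$ on $P$ by including, for each center and each of its open pairs $\{i,\ell\}$, an edge $a_ia_\ell$ with labels $u_i,u_\ell$. Note that $a_i-a_\ell=u_\ell-u_i$. Fix a vertex $a$ and a label $u$, and consider an edge at $a=a_i$ carrying $u$. If $u=u_i$, then $z=a+u$. If $u=u_\ell$, then $y_{i\ell}=a-u$, and ($*$) leaves $O(n^{\epsilon/2})$ choices for $z$. Each center contributes fewer than $k$ edges at $a$. Thus $G$ and its subgraphs satisfy the hypotheses of Lemma~\ref{lem:span} with $\Delta=O(n^{\epsilon/2})$.

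For each $z\in Z_0$, fix $d$ open pairs with a common index, and call the corresponding $d$ edges the \emph{star} of $z$. A star carries $d+1$ distinct labels. For $Z'\subseteq Z_0$, let $U(Z')$ be the set of all labels on the stars of centers in $Z'$. Apply Lemma~\ref{lem:span} to the union of these stars, with $U=U(Z')$ and $\delta=1/(4d(d+1))$, to obtain a subspace $W$. Delete each center whose star has an edge $xy$ with $x-y\notin W$. This removes $O(n^{1+\epsilon/2}\log^5n)$ centers and leaves a set $Z''$.

For each center in $Z''$, the $d+1$ labels of its star are congruent modulo $W$, so they lie in a crowded coset. By Lemma~\ref{lem:crowded},
\[|U(Z'')|\leq2d(d+1)\dim W\leq\tfrac12|U(Z')|.\]
Since $|U(Z_0)|\leq n^K$, repeating this step $O(\log n)$ times leaves no labels, and hence no centers. Therefore $|Z_0|=O(n^{1+\epsilon/2}\log^6n)=O(n^{1+\epsilon})$.
\end{proof}

For both upper bounds, apply Proposition~\ref{prop:structure} with $\epsilon=1/k$. The number of exceptional centers is then within the required bound, so it suffices to estimate the set $Z^*$ of remaining centers. By Proposition~\ref{prop:typical}, we may assume that the norm is strictly convex as well as sparse.

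\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:higher}]
Let $j=\ceil{k/d}\geq2$. At each $z\in Z^*$, the pairs that are not closed form a graph on $[k]$ of maximum degree at most $d-1$. This graph has an independent set of size $j$. Renumbering separately at each center, we may assume that all pairs in $[j]$ are closed.

For $y\in\R^d$, let $T_y$ be the set of tuples $(u_1,\ldots,u_j)$ arising from centers $z\in Z^*$ with $z-u_1-\cdots-u_j=y$. Then $|Z^*|=\sum_y|T_y|$. Let $T_{y,i}$ be obtained from $T_y$ by deleting the $i$th entry. The point $a_i$ and the vectors $u_\ell\in D(a_i)$, for $\ell\in[j]\setminus\{i\}$, determine both the shortened tuple and the point $y=a_i-\sum_{\ell\neq i}u_\ell$. Hence $\sum_y|T_{y,i}|\leq C^{j-1}n$. Proposition~\ref{prop:lw} now gives
\[|Z^*|\leq\sum_y\Bigl(\sum_{i=1}^j|T_{y,i}|\Bigr)^{j/(j-1)}\leq\bigl(jC^{j-1}n\bigr)^{j/(j-1)}.\qedhere\]
\end{proof}

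In the plane, strict convexity supplies one more coordinate for the Loomis--Whitney inequality. A strictly convex disk has at most two chords equal to a given nonzero vector, so two distinct points have at most two common neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, let $j=\ceil{k/2}\geq2$. At each $z\in Z^*$, the pairs that are not closed form a matching on $[k]$. Counting isolated vertices, this graph has at least $j$ components. If it has an edge, select both ends of that edge and one index from each of $j-1$ other components. If it has no edge, select any $j+1\leq k$ indices. After renumbering, all pairs in $[j+1]$ are closed, except possibly $\{j,j+1\}$.

Put $s=u_1+\cdots+u_{j-1}$, and associate to $z$ the $(j+1)$-tuple
\[(u_1,\ldots,u_{j-1},\ a_j-s,\ a_{j+1}-s).\]
Let $T$ be the set of these tuples. A tuple determines the two distinct neighbors $a_j$ and $a_{j+1}$ of $z$, so $|Z^*|\leq2|T|$.

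We claim that deleting any one entry leaves at most $C^jn$ possible tuples. If the last entry is deleted, the others are determined by $a_j\in P$ and $u_1,\ldots,u_{j-1}\in D(a_j)$. The same argument with $a_{j+1}$ handles the second-to-last entry. Finally, suppose that $u_i$ is deleted, where $i<j$. For $t\in\{j,j+1\}$, we have
\[a_t-s=a_i-u_t-\sum_{\ell\in[j-1]\setminus\{i\}}u_\ell.\]
So the remaining entries are determined by $a_i\in P$ and the $j$ vectors $u_\ell$ with $\ell\in[j+1]\setminus\{i\}$, all of which lie in $D(a_i)$. This proves the claim.

By Proposition~\ref{prop:lw}, $|T|^j\leq(C^jn)^{j+1}$. Thus $|Z^*|=O_k(n^{1+1/j})$, as required.
\end{proof}

\begin{rem}
The arguments of this section are unchanged if $\Sigma$ is replaced by a symmetric subset of the unit circle of a strictly convex norm, provided that this subset has at most $4r$ elements in each $r$-dimensional subspace. In particular, they apply to any Euclidean configuration whose radius vectors, together with their negatives, satisfy this condition. A negative answer to Erd\H{o}s's Euclidean question would therefore require configurations that violate it.
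\end{rem}

\end{document}
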